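\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ps}{p_{\mathrm{s}}}

\begin{document}

\title{Size-independent nonwandering localization of covariant Lyapunov vectors in scale-free networks of noisy H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of scale-free networks of H\'enon maps, the leading covariant Lyapunov vectors are localized on the nodes separated from the phase clusters, and there are about as many such vectors as nodes. We prove an exact form of this law at the classical H\'enon parameters and finite coupling, for a network with noise of any positive amplitude that is conditioned to keep its cluster pattern. If $M$ chaotic leaves are screened by hubs, then exactly $M$ Lyapunov exponents are positive, and their vectors span a space with one exponentially localized basis vector per leaf. Uniform hyperbolicity is not assumed, and the constants depend neither on $M$ nor on the network size $N$. Preferential attachment trees admit $M$ proportional to $N$. For smaller $M$ we also obtain power law bounds on the weights of individual vectors.
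\end{abstract}

\maketitle

\section{Introduction}

Lyapunov vectors of extended chaotic systems are often concentrated on a few sites~\cite{Kaneko,GiaPol}. The effect has long been compared with Anderson localization~\cite{GiaPol}. Algorithms for covariant Lyapunov vectors (CLVs)~\cite{Gin,WS} allow one to follow it across the spectrum, see Ref.~\cite{RajPaul} for a recent study. The sites move in a homogeneous medium~\cite{PikPol} and can be pinned in a disordered one~\cite{Szendro}. Kuptsov and Kuptsova~\cite{KK} found two kinds of nonwandering localization in scale-free networks of H\'enon maps. The first, on fully synchronized clusters, is an exact consequence of symmetry, see also Ref.~\cite{Pecora}. The second was observed numerically: when $M$ nodes, mostly leaves, are separated from two antiphase clusters, about $M$ leading CLVs stay preferably on these nodes, with power law distributed excursions.

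We know of no proof of the second law. Rigorous results on the spatial decay of invariant splittings~\cite{FLM} and on networks with hubs~\cite{PST} rely on uniform hyperbolicity, which chaotic H\'enon attractors lack. Without it, noise is known to stabilize Lyapunov exponents and Oseledets spaces~\cite{LY,FGQ}, but at a fixed dimension. The dimension is a real obstacle, since couplings of order $1/N$ can shift some exponents by a finite amount~\cite{Takeuchi}.

In this paper we prove the second law for a noisy version of the network, under a condition on the degrees along the paths between separated leaves. The approximate count becomes an equality, protected by a gap in the spectrum, and the localization is shown to be exponential. Both statements are uniform in the network size. We borrow the fractional moment method from the theory of Anderson localization~\cite{AM,ASFH}, and we use polynomial dependence on the noise as in Ref.~\cite{FGQ}. The new step is to apply these tools to a normalized CLV itself. Up to a factor, a CLV is a polynomial in any finite piece of the trajectory of one leaf, with a degree that does not depend on $N$. This limits its correlation with the nonhyperbolic episodes of the leaf.

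Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:tan} treats the tangent dynamics of the clusters and of one leaf. The main theorem is stated and proved in Sec.~\ref{sec:loc}. In Sec.~\ref{sec:nodes} we check its topological condition for scale-free trees. Section~\ref{sec:summ} collects the results and their limitations.

\section{\label{sec:model}Model system and phase clusters}

\subsection{Network equations and tree structure}

Take a tree with $N$ nodes, adjacency matrix $\mat A$, and degree matrix $\mat K=\operatorname{diag}\{k_j\}$. The dynamics is
\begin{equation}\label{eq:net}
x_j(t+1)=\alpha-u_j(t)^2+\beta x_j(t-1)+\sigma_j\zeta_j(t),\qquad
u=\mat Lx,\qquad \mat L=(1-\epsilon)\mat I+\epsilon\mat K^{-1}\mat A,
\end{equation}
where $\zeta_j(t)$ are independent standard Gaussian variables. At $\sigma_j=0$ this is the network of Ref.~\cite{KK}. We take
\[
\alpha=1.4,\qquad \beta=0.3,\qquad 0.15\le\epsilon\le0.23,
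\]
which is inside the range of couplings studied there.

Let $S$ be a set of $M\ge1$ leaves, the separated nodes, and let $B$ be the set of all other nodes. The neighbor $h(n)$ of $n\in S$ is called its hub. Denote by $\pi(j,l)$ the product of the degrees along the path from $j$ to $l$, both ends included, so that $\pi(j,j)=k_j$. For an exponent $0<a\le1$, to be fixed later, the screening parameter is
\begin{equation}\label{eq:Delta}
\Delta=\max_{m\in S}\sum_{n\in S}\pi\bigl(h(n),h(m)\bigr)^{-a}.
\end{equation}
We always assume $\Delta<1$. Every hub then belongs to $B$, has $k_h^{-a}\le\Delta$, and has at most a fraction $\Delta$ of its neighbors in $S$.

\subsection{Antiphase clusters and separated nodes}

Let $\chi_j=\pm1$ be the bipartite coloring of the tree. Substitution shows that the noise-free network has the period-two orbit
\begin{gather*}
\bar x_j(t)=U_0+\frac{(-1)^t\chi_jU_1}{1-2\epsilon},\qquad
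\bar u_j(t)=U_0+(-1)^t\chi_jU_1,\\
U_0=\frac{1-\beta}{2(1-2\epsilon)},\qquad U_1^2=\alpha-U_0^2-(1-\beta)U_0 .
\end{gather*}
Its two colors oscillate in antiphase. We study trajectories with the cluster pattern
\begin{equation}\label{eq:pattern}
|x_j(t)-\bar x_j(t)|\le d\quad(j\in B),\qquad x_n(t)\in I_\pm\quad(n\in S).
\end{equation}
Here the sign is that of $(-1)^t\chi_n$, and $I_\pm$ are arbitrary compact intervals of positive length. They may allow $u_n=0$, where the H\'enon map folds.

The noise has amplitude $\sigma_S>0$ on $S$ and $\sigma_B>0$ on $B$. The two may be equal and arbitrarily small. Gaussian noise eventually drives a H\'enon orbit to infinity, so we condition the process to keep the pattern at all times, in the spirit of Ref.~\cite{ELR}. Precisely, any finite set of variables $x_j(t)$, given all others, has on the set~\eqref{eq:pattern} a density proportional to
\begin{equation}\label{eq:gibbs}
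\exp\Bigl\{-\sum_{j,t}\bigl[x_j(t+1)-\alpha+u_j(t)^2-\beta x_j(t-1)\bigr]^2/2\sigma_j^2\Bigr\},
\end{equation}
where only the terms containing these variables are kept. This is a Gibbs measure with bounded finite-range interaction in one dimension, time. It therefore exists, is unique, and is ergodic under $t\mapsto t+2$~\cite{Georgii}.

Below, $C$ denotes constants that may change from line to line. They may depend on $\epsilon$, $d$, $I_\pm$, and the noise amplitudes, but never on the tree or on $S$.

\section{\label{sec:tan}Structure of the tangent dynamics}

\subsection{The tangent equation and the norm}

A perturbation obeys
\begin{equation}\label{eq:tan}
\xi_j(t+1)=-2u_j(t)\,(\mat L\xi(t))_j+\beta\xi_j(t-1).
\end{equation}
The word ``solution'' always refers to this equation on the whole time axis. The tangent vector $\gamma(t)$ has the components $\gamma_j(t)=(\xi_j(t),\beta\xi_j(t-1))$. We use the norm
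\[
\|\gamma\|^2=\sum_jk_j|\gamma_j|^2 ,
\]
because $\mat K^{-1}\mat A$ is a self-adjoint contraction for these weights. The Jacobian and its inverse are then bounded uniformly in $N$. Let $e^{\lambda_{\max}}\ge1$ be such a bound for the Jacobian.

Put $\ps=\|\gamma_S\|^2/\|\gamma\|^2$, and let $q_r$ be the share of $\|\gamma\|^2$ at distance at least $r$ from $S$. Thus $q_1=1-\ps$. Leaves have unit weight, so upper bounds on $q_r/\ps$ also hold in the Euclidean norm of Ref.~\cite{KK}.

The Oseledets theorem gives exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ and a basis of solutions, the CLVs, with norms $e^{\lambda_it+o(|t|)}$ as $t\to\pm\infty$. If an exponent has multiplicity $l>1$, we single out each of its CLVs by $l-1$ fixed generic linear conditions on $\gamma(0)$.

The matrix $\mat{KL}$ is symmetric and invertible. For two solutions, the form $\xi(t)^{\mathrm T}\mat{KL}\,\xi'(t-1)-\xi(t-1)^{\mathrm T}\mat{KL}\,\xi'(t)$ is multiplied by $-\beta$ at each step. This gives the known pairing~\cite{Dressler,KK}
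\begin{equation}\label{eq:pair}
\lambda_i+\lambda_{2N+1-i}=\ln\beta .
\end{equation}
We shall also use time reversal: $(-\beta)^t\xi(-t)$ solves Eq.~\eqref{eq:tan} with the coefficients $u(-t)$.

\subsection{Contraction inside the clusters}

\begin{lemma}\label{lem:bulk}
There is $\rho_0\in[\sqrt\beta,1)$, depending only on $\epsilon$, with the following property. For each $\rho_1\in(\rho_0,1)$ there are $d_0>0$ and $0<b\le1/2$ such that, if $|u_j-\bar u_j|\le2d_0$ on $B$, every solution satisfies
\begin{equation}\label{eq:duh}
\gamma_B(t)=\mat G(t,t_0)\gamma_B(t_0)+\sum_{m\in S}\sum_{\tau=1}^{t-t_0}\psi^m(t,\tau)\,\xi_m(t-\tau)
\end{equation}
for $t\ge t_0$. Here $\psi^m_j(t,\tau)=0$ when $\dist(j,m)>\tau$, and
\begin{equation}\label{eq:psi}
\|\mat G(t,t_0)\|\le C\rho_1^{t-t_0},\qquad
\|\psi^m(t,\tau)\|\le Ck_{h(m)}^{-1/2}\rho_1^\tau,\qquad
|\psi^m_j(t,\tau)|\le C\pi(j,h(m))^{-b}\rho_1^\tau .
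\end{equation}
\end{lemma}

\begin{proof}
Let $\mat G$ be the propagator of Eq.~\eqref{eq:tan} on $B$ with $\xi_S$ set to zero. First take $u=\bar u$. The restriction of $\mat K^{-1}\mat A$ to $B$ is a self-adjoint contraction that exchanges the colors. By the singular value decomposition it splits into orthogonal $2\times2$ blocks, with one basis vector on each color, zero diagonal, and off-diagonal entries $s\in[0,1]$. An unpaired vector is half of a block with $s=0$. If the two coordinates of a block are exchanged at odd times, the equation becomes autonomous. Its multipliers $w$ satisfy
\begin{equation}\label{eq:mult}
w-\beta/w=z,\qquad
z^2+4\epsilon sU_0z+4(U_1^2-U_0^2)\bigl[(1-\epsilon)^2-\epsilon^2s^2\bigr]=0 .
\end{equation}
Let $\rho_0$ be the largest $|w|$ over $s\in[0,1]$. The two roots for a given $z$ have product $-\beta$, so $\rho_0\ge\sqrt\beta$. Both have $|w|<1$ if $z$ is inside the ellipse with real semiaxis $0.7$ and imaginary semiaxis $1.3$, the image of the unit circle.

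In our range $2\epsilon U_0$ increases with $\epsilon$ and is below $0.3$, while $U_1^2-U_0^2$ decreases and exceeds $0.1$. Real roots $z$ thus have equal signs and $|z|<0.6$. For nonreal roots, $|\mathrm{Re}\,z|\le2\epsilon U_0$ and $|z|^2\le4(U_1^2-U_0^2)(1-\epsilon)^2$, and it suffices to have $|z|^2+2.45(\mathrm{Re}\,z)^2<1.69$. The left side is below $1.59+2.45\cdot0.181^2<1.68$ for $\epsilon\le0.17$, and below $1.29+2.45\cdot0.3^2<1.52$ for $\epsilon\ge0.17$. Hence $\rho_0<1$.

Take $\rho_2\in(\rho_0,\rho_1)$. The blocks form a compact family, so for some $\tau_0$ independent of the tree the propagator over $\tau_0$ steps has norm at most $\rho_2^{\tau_0}/2$. If $d_0$ is small, the norm is at most $\rho_2^{\tau_0}$ for all admissible $u$. Thus $\|\mat G(t,t_0)\|\le C\rho_2^{t-t_0}$.

Leaf $m$ enters only the equation of $h=h(m)$, through the term $-2\epsilon u_h\xi_m/k_h$. Variation of constants gives Eq.~\eqref{eq:duh}, the support of $\psi^m$, and $\|\psi^m\|\le Ck_h^{-1/2}\rho_2^\tau$.

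Taking absolute values in Eq.~\eqref{eq:tan} bounds $|\psi^m_j|$ by $C^\tau/k_h$ times the probability that a lazy random walk from $j$ is at $h$ after $\tau-1$ steps. Such a walk crosses the edges of the path from $j$ to $h$ in order. There are at most $2^\tau$ choices of crossing times, and a given step from a node $l$ has probability at most $1/k_l$. So $|\psi^m_j|\le C^\tau/\pi(j,h)$. Take the geometric mean of this bound, with a small weight $b$, and of $|\psi^m_j|\le C\rho_2^\tau$. This gives the last inequality in Eq.~\eqref{eq:psi}.
\end{proof}

From now on we fix $\rho_0<\rho_1<\rho<1$ and $0<d\le d_0$. The pattern~\eqref{eq:pattern} implies $|u_j-\bar u_j|\le d+C\Delta$ on $B$, so the lemma applies for small $\Delta$.

The lemma also shows that the noise-free network sustains the clusters by itself. Suppose $x_B=\bar x_B$ at two successive times. The deviation $x-\bar x$ obeys Eq.~\eqref{eq:tan} with $(u+\bar u)/2$ in place of $u$. If $m_0$ minimizes $\pi(j,h(m))$, then $\pi(h(m_0),h(m))\le\pi(j,h(m))^2$. We shall have $a\le b/2$, so $\sum_m\pi(j,h(m))^{-b}\le\Delta$. For small $\Delta$, induction in time now gives $|x_j-\bar x_j|\le C\Delta\le d$ on $B$, for as long as the separated leaves stay in $I_\pm$.

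\subsection{Lyapunov exponents of a driven leaf}

For a separated leaf, Eq.~\eqref{eq:tan} reads
\begin{equation}\label{eq:leaf}
\gamma_n(t+1)=\mat J_n(t)\gamma_n(t)-\bigl(2\epsilon u_n(t)\xi_{h(n)}(t),\,0\bigr),\qquad
\mat J_n=\begin{pmatrix}V&1\\ \beta&0\end{pmatrix},\quad V=-2(1-\epsilon)u_n .
\end{equation}
Prescribe a hub signal within $d$ of $\bar x_{h(n)}$, a time interval $\Lambda$, and admissible values of $x_n$ outside $\Lambda$. Keeping only the terms $j=n$ in Eq.~\eqref{eq:gibbs} defines a law of $x_n$ on $\Lambda$, which we call a bridge. Its conditional law on a subinterval is again a bridge.

Let $\mat R_\Lambda$ be the ordered product of $\mat J_n(t)$ over $\Lambda$. Define $[\lambda_-,\lambda_+]$ as the smallest closed interval such that $|\Lambda|^{-1}\ln\|\mat R_\Lambda\|$ falls into any given neighborhood of it with probability tending to one as $|\Lambda|\to\infty$, uniformly over all bridges. These numbers describe one driven two-dimensional map and do not depend on the network. We call the leaf chaotic if $\lambda_->0$. Our only dynamical assumption will be the weaker inequality $\lambda_->\ln\rho$.

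The noise is used through the following elementary bound of Remez type.

\begin{lemma}\label{lem:poly}
Let $x$ have a density at most $C^l$ on a product of $l$ intervals, each equal to $I_+$ or $I_-$. Let $Q_i(x)$ be vector polynomials of degree at most two in each variable. For $0<\theta\le1/8$ put $Y=\sum_i|Q_i|^\theta$ and $Y^*=\sum_i\max|Q_i|^\theta$. If $0<Y^*<\infty$, then
\[
\E(Y^*/Y)^2\le e^{C\theta l},
\]
with $C$ independent of $\theta$, $l$, and the polynomials.
\end{lemma}

\begin{proof}
For a nonzero scalar quadratic in one variable, factorization gives $\int_{I_\pm}|Q|^{-1/4}dx\le C|c|^{-1/4}$, where $c$ is any of its coefficients. In $l$ variables we integrate one variable at a time, following the largest coefficient $c$ of $Q$. Since $\max|Q|\le C^l|c|$, we get $\E(\max|Q|/|Q|)^{1/4}\le C^l$. For a vector polynomial, project onto the direction of its largest value. By Jensen's inequality, $\E(\max|Q|/|Q|)^{2\theta}\le C^{8\theta l}$. Finally, $Y/Y^*$ is a convex combination of the ratios $(|Q_i|/\max|Q_i|)^\theta$, and $y^{-2}$ is convex.
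\end{proof}

It follows that a fixed unit vector $v$ is rarely aligned with the contracting direction. Under any bridge with $|\Lambda|\ge2$,
\begin{equation}\label{eq:fixed}
\E\bigl(\|\mat R\|/|\mat Rv|\bigr)^{1/4}\le C\qquad\text{for }\mat R=\mat R_\Lambda^{\pm1}.
\end{equation}
Indeed, write $\mat R=\mat R'\mat R''$, where $\mat R''$ consists of the two factors that act first. Up to order and constant factors, the entries of $\mat R''$ are $VV'+\beta$, $V$, $V'$, and $1$, which are linearly independent polynomials. So $w\cdot\mat R''v$ does not vanish identically for any unit $v,w$. By compactness its maximum modulus over the two variables is at least $1/C$. Condition on the other variables and let $w$ be the direction most expanded by $\mat R'$. Then $\max|\mat Rv|\ge\|\mat R\|/C$, and Lemma~\ref{lem:poly} with $l=2$ and $\theta=1/8$ gives Eq.~\eqref{eq:fixed}.

Let $\lambda_0$ be the usual largest exponent of the conditioned leaf driven by the exact signal $\bar x_{h(n)}$. Then
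\begin{equation}\label{eq:limit}
\lambda_\pm\to\lambda_0\qquad\text{as }d\to0 .
\end{equation}
To see this, note that two bridges on $\Lambda$ with the exact signal differ in at most four terms of Eq.~\eqref{eq:gibbs}. Each of them thus has a uniformly bounded density with respect to the stationary law. Given $\eta>0$, we get $|\E\ln\|\mat R_\Lambda\|-\lambda_0T|\le\eta T$ for all such bridges of a large length $T$. By continuity and Eq.~\eqref{eq:fixed}, $|\E\ln|\mat R_\Lambda v|-\lambda_0T|\le3\eta T$ for all bridges of length $T$ and all unit $v$, once $d$ is small. Now cut a long interval into blocks of length $T$ and follow a fixed vector. The increments of its log norm are bounded, and their conditional means are within $3\eta T$ of $\lambda_0T$. Chebyshev's inequality for martingales, applied to both coordinate vectors, gives $|\lambda_\pm-\lambda_0|\le3\eta$.

The assumption $\lambda_->\ln\rho$ is not empty. If $|V|\ge1+\beta$ throughout the pattern, the inequality $|\xi(t)|\ge|\xi(t-1)|$ is preserved by $\mat J_n$, so $\lambda_-\ge0$ at any noise amplitude. For an example with folds, take $I_\pm=[-2.5,2.5]$ and a large $\sigma_S$. Then $V$ ranges over an interval longer than $5.9$, and its density given the past is at most $1/5.5$. The ratio $\xi(t+1)/\xi(t)$ is $V(t)$ plus a function of the past. The logarithm of its modulus has bounded conditional variance and conditional mean at least $\ln2.75-1>0$, so $\lambda_->0$.

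\section{\label{sec:loc}Nonwandering localization of CLV\lowercase{s} on separated leaves}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Assume $\lambda_->\ln\rho$ and let $0<\eta<\lambda_--\ln\rho$. There are positive constants $a$, $\theta$, $c$, $C$, $\Delta_0$ such that the following holds for every tree and every set $S$ of $M$ leaves with $\Delta\le\Delta_0$.

(a) The exponents satisfy
\[
\lambda_++\eta\ge\lambda_1\ge\dots\ge\lambda_M\ge\lambda_--\eta,\qquad \lambda_{M+1}\le\ln\rho<0 .
\]

(b) Almost surely the span $\mathcal E$ of the first $M$ CLVs at $t=0$ has a unique basis $\{\phi^m\}_{m\in S}$ such that $\phi^m$ has $\xi_n(0)=\delta_{nm}$ on $S$. The part $\phi^m_{\ge r}$ of $\phi^m$ at distance at least $r\ge1$ from $m$ obeys
\begin{equation}\label{eq:basis}
\E\|\phi^m_{\ge r}\|^\theta\le C\Delta e^{-cr}.
\end{equation}
The mean of $1-\ps$ over an orthonormal basis of $\mathcal E$ has expectation at most $C\Delta$.

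(c) For $i\le M$, the $i$th CLV satisfies $q_r\le C\Delta e^{-cr}$ for all $r\ge1$ on a set of times of lower density at least $(\lambda_i-\ln\rho)/(\lambda_{\max}-\ln\rho)$.

(d) For all $y>0$ and $r\ge1$,
\begin{equation}\label{eq:tail}
\Prob\Bigl(\max_{\gamma\in\mathcal E\setminus\{0\}}q_r/\ps>y\Bigr)\le CM\Delta\,e^{-cr}y^{-\theta/2}.
\end{equation}
For $M<i\le2N-M$, the $i$th CLV satisfies
\begin{equation}\label{eq:rest}
\Prob(\ps>y)\le CM\Delta\,y^{-\theta/2}.
\end{equation}
\end{theorem}

For a chaotic leaf and $\eta<\lambda_-$, part (a) says that exactly $M$ exponents are positive. By Eq.~\eqref{eq:limit}, one driven map also predicts their values when $d$ is small. Parts (a)--(c) put no restriction on $M$.

In Ref.~\cite{KK} a vector counts as localized if $\Prob(\ps>1/2)>1/2$. When $M\Delta$ is small, part (d) shows that in the upper half of the spectrum this criterion, in our norm, selects exactly the first $M$ vectors. The origin of time is arbitrary throughout.

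\subsection{The mechanism of localization}

Put $\mu=\lambda_--\eta/2$ and $\nu_*=\lambda_--\eta>\ln\rho$. For a leaf $n$ and a window $[t-T,t+T)$, let $\mat R_+=\mat R_{[t,t+T)}$ and $\mat R_-=\mat R_{[t-T,t)}^{-1}$. We call the window good if
\begin{gather}
|v|\le\max\bigl\{e^{-\mu T}|\mat R_+v|,\ (\beta e^{-\mu})^T|\mat R_-v|\bigr\}\quad\text{for all }v\in\mathbb R^2,\label{eq:g1}\\
|\mat R_+e_1|\ge e^{\mu T},\qquad |\mat R_-e_2|\ge(e^\mu/\beta)^T,\label{eq:g2}\\
\|\mat R_-^{-1}\|\le e^{(\lambda_++\eta/2)T},\label{eq:g3}
\end{gather}
where $e_1=(1,0)$ and $e_2=(0,1)$. Otherwise it is bad. In the next two lemmas $C$ does not depend on $T$ or $\theta$.

\begin{lemma}\label{lem:good}
There are numbers $o_T\to0$ such that, if $\Delta\le1/T$, a window is bad with conditional probability at most $o_T$, given all variables except $x_n$ in this window.
\end{lemma}

\begin{proof}
The conditional law differs from a bridge only by the $2T$ terms with $j=h(n)$ in Eq.~\eqref{eq:gibbs}. Each varies by at most $C/k_{h(n)}\le C/T$. So the densities agree up to a bounded factor, and it suffices to treat bridges.

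Put $\mu'=\lambda_--\eta/4$. With probability tending to one, Eq.~\eqref{eq:g3} holds, $\|\mat R_+\|\ge e^{\mu'T}$, and $\|\mat R_-\|=\beta^{-T}\|\mat R_-^{-1}\|\ge(e^{\mu'}/\beta)^T$. Let $v_0$ be a unit vector least expanded by $\mat R_-$. It depends only on the first half of the window. By Eq.~\eqref{eq:fixed}, with probability tending to one we also have
\[
|\mat R_+e_1|,\ |\mat R_+v_0|\ge\|\mat R_+\|/T,\qquad |\mat R_-e_2|\ge\|\mat R_-\|/T .
\]
This gives Eq.~\eqref{eq:g2} for large $T$. If a unit vector $v$ has $|\mat R_-v|<(e^\mu/\beta)^T$, its component orthogonal to $v_0$ is less than $e^{-\eta T/4}$. Then $|\mat R_+v|\ge\|\mat R_+\|[1/(2T)-e^{-\eta T/4}]\ge e^{\mu T}$, which proves Eq.~\eqref{eq:g1}.
\end{proof}

Bad windows are rare, but a large network always contains some. A CLV depends on the whole past and future, and might concentrate on exactly these windows. We now show that they carry only a small part of its fractional moments.

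Let $\mathcal G$ be a nonrandom linear space of sequences $\xi(t)$, defined by growth conditions and by linear conditions on $\gamma(0)$. Let $\Omega$ be the event that the solutions in $\mathcal G$ form a line. A normalization is a countable sum $Z(\xi)=\sum_i|\ell_i(\xi)|^\theta$, with nonrandom linear maps $\ell_i$, that is finite on $\mathcal G$ and dominates a positive multiple of $\|\gamma(0)\|^\theta$. For a linear function $y$ of $\xi$, scalar or vector, put
\[
\av{y}=\E\bigl[\mathbf 1_\Omega\,|y|^\theta/Z\bigr],
\]
evaluated on any nonzero solution in $\mathcal G$. The choice of its scale does not matter.

\begin{lemma}\label{lem:res}
For $\theta\le1/8$, $\Delta\le1/T$, and any window,
\[
\E\bigl[\mathbf 1_{\mathrm{bad}}\mathbf 1_\Omega\,|y|^\theta/Z\bigr]\le e^{C\theta T}o_T^{1/2}\av{y}.
\]
The constant is independent of $\mathcal G$, $Z$, and $y$.
\end{lemma}

\begin{proof}
Fix all variables except the $2T$ values $x$ of $x_n$ in the window. Their conditional density is at most $C^{2T}$. The value $x_n(t')$ enters only two of Eqs.~\eqref{eq:tan}, those of $n$ and $h(n)$ at time $t'$, and it enters affinely. Let $\mathcal X$ be the space of sequences in $\mathcal G$ that satisfy all equations other than these $4T$. It has finite dimension and does not depend on $x$.

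The solutions in $\mathcal G$ form the kernel of a matrix with $4T$ rows acting on $\mathcal X$. Its rank is the same for almost all $x$, so $\Omega$ has conditional probability zero or one. In the second case choose $\dim\mathcal X-1$ generically independent rows. Cramer's rule gives a kernel vector $\xi(x)$, nonzero for almost all $x$, which is a polynomial of degree at most two in each variable.

Both $Y=|y|^\theta$ and $Z$, evaluated on $\xi(x)$, have the form required in Lemma~\ref{lem:poly}. Here $Z^*<\infty$ because $Z$ is finite on a basis of $\mathcal X$, and we may assume $Y^*>0$. For the conditional expectations we obtain
\[
\E(Y/Z)^2\le e^{C\theta T}(Y^*/Z^*)^2,\qquad
\E(Y/Z)\ge\frac{\E Y}{Z^*}\ge e^{-C\theta T}\,\frac{Y^*}{Z^*},
\]
where the last step uses Jensen's inequality. Hence $[\E(Y/Z)^2]^{1/2}\le e^{C\theta T}\E(Y/Z)$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:good}, and average over the fixed variables.
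\end{proof}

The loss in this lemma depends only on the product $\theta T$, while $o_T\to0$. As a result the moments $\av{\cdot}$ behave as if the leaf were uniformly hyperbolic.

\begin{lemma}\label{lem:one}
There are $T$, $\theta\le1/8$, and $C$ with the following property. Let $\Delta\le1/T$ and $\omega(t)=e^{-\theta\varphi(t)}$, where all increments $\varphi(t+1)-\varphi(t)$ lie in $[\ln\beta-\nu_*,\nu_*]$. Then for any $\mathcal G$, $Z$, $n\in S$, and multiples $t_1<t_2$ of $T$,
\begin{equation}\label{eq:one}
\sum_{t=t_1}^{t_2}\omega(t)\av{\gamma_n(t)}\le C\Bigl[\omega(t_1)\av{\xi_n(t_1-1)}+\omega(t_2)\av{\xi_n(t_2)}+\sum_{t=t_1}^{t_2-1}\omega(t)\av{\xi_{h(n)}(t)}\Bigr].
\end{equation}
For $\varphi(t)=(\lambda_++\eta)t$ the same holds with the two boundary terms replaced by $\omega(t_1)\av{\gamma_n(t_1)}$.
\end{lemma}

\begin{proof}
Fix $\kappa$ by $e^{-\eta\kappa/2}=1/8$ and set $\theta=\kappa/T$, with $T\ge8\kappa$ to be chosen. Write $f(t)=\omega(t)\av{\gamma_n(t)}$. Let $g(t)$ be the sum of $\omega(t')\av{\xi_{h(n)}(t')}$ over $t'\in[t-T,t+T)\cap[t_1,t_2)$. By Eq.~\eqref{eq:leaf}, $\mat R_\pm\gamma_n(t)$ differs from $\gamma_n(t\pm T)$ by at most $C^T\sum|\xi_{h(n)}|$, the sum being over the corresponding half of the window. We use $|y+y'|^\theta\le|y|^\theta+|y'|^\theta$ throughout, and $C_T$ denotes constants depending on $T$.

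Let $t$ be a multiple of $T$ strictly between $t_1$ and $t_2$. We have $\omega(t)\le e^{\nu_*\kappa}\omega(t+T)$ and $\omega(t)\le e^{(\nu_*-\ln\beta)\kappa}\omega(t-T)$. By Eq.~\eqref{eq:g1}, the good event contributes to $f(t)$ at most $[f(t+T)+f(t-T)]/8+C_Tg(t)$.

On the bad event use $|v|\le C^T|\mat R_\pm v|$, with either sign. By Lemma~\ref{lem:res}, its contribution is at most $e^{C\kappa}o_T^{1/2}f(t\pm T)+C_Tg(t)$. Choose $T$ so large that $e^{C\kappa}o_T^{1/2}\le1/8$. Then
\[
f(t)\le\tfrac14[f(t+T)+f(t-T)]+C_Tg(t).
\]
At the ends, decompose $\gamma_n(t)=\xi_n(t)e_1+\beta\xi_n(t-1)e_2$ and use Eq.~\eqref{eq:g2} in place of Eq.~\eqref{eq:g1}. The same estimate gives
\begin{align*}
f(t_1)&\le\tfrac14f(t_1+T)+C_T\bigl[g(t_1)+\omega(t_1)\av{\xi_n(t_1-1)}\bigr],\\
f(t_2)&\le\tfrac14f(t_2-T)+C_T\bigl[g(t_2)+\omega(t_2)\av{\xi_n(t_2)}\bigr].
\end{align*}
Sum over the multiples of $T$ and move the terms with $f$ to the left. For the other times use $f(t')\le C_T[f(t)+g(t)]$ with $t<t'<t+T$. This proves Eq.~\eqref{eq:one}.

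For the last weight, Eq.~\eqref{eq:g3} gives in the same way $f(t)\le\frac14f(t-T)+C_Tg(t)$ for $t>t_1$, and we sum again.
\end{proof}

We now fix these $T$ and $\theta$, put $a=b\theta$, and choose $c>0$ with $e^c(\rho_1/\rho)^\theta<1$.

\subsection{The number of localized vectors}

Here we prove part (a). Let $\mathcal G^+(\nu)$ and $\mathcal G^-(\nu)$ consist of the sequences for which $e^{-\nu t}\|\gamma(t)\|$ decays exponentially as $t\to-\infty$ and as $t\to+\infty$, respectively. The solutions in $\mathcal G^+(\nu)$ are spanned by the CLVs with $\lambda_i>\nu$, and those in $\mathcal G^-(\nu)$ by the CLVs with $\lambda_i<\nu$.

Take $\nu=\ln\rho$ and $\omega(t)=e^{-\theta\nu t}$. This weight is allowed in Lemma~\ref{lem:one} because $\rho^2>\beta$. Let $\mathcal G\subset\mathcal G^+(\nu)$. For a fixed $m\in S$ and $\delta>0$ put
\begin{equation}\label{eq:Z}
Z=|\xi_m(0)|^\theta+\delta\sum_{t\le0}\omega(t)\|\gamma(t)\|^\theta .
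\end{equation}
Following Combes and Thomas~\cite{CT}, introduce the weights $w_n=e^{c\dist(n,m)}$, and let
\[
X_n=w_n\sum_{t\le0}\omega(t)\av{\gamma_n(t)},\qquad
H_n=w_n\sum_{t\le0}\omega(t)\av{\xi_{h(n)}(t)},\qquad X=\sum_{n\in S}X_n .
\]
These sums are finite because $\delta>0$. Lemma~\ref{lem:one} with $t_2=0$ and $t_1\to-\infty$ gives
\begin{equation}\label{eq:X}
X_n\le Cw_n\av{\xi_n(0)}+CH_n .
\end{equation}

In Eq.~\eqref{eq:duh} the first term vanishes as $t_0\to-\infty$, since $\rho_1<e^\nu$. Leaf $n'$ affects $h(n)$ with delay $\tau$ only if $\dist(n,n')\le\tau+1$, and then $w_n\le e^{c(\tau+1)}w_{n'}$. By Eqs.~\eqref{eq:psi} and~\eqref{eq:Delta},
\begin{equation}\label{eq:H}
\sum_nH_n\le C\sum_{\tau\ge1}\bigl[e^c(\rho_1e^{-\nu})^\theta\bigr]^\tau\sum_{n,n'}\pi\bigl(h(n),h(n')\bigr)^{-a}X_{n'}\le C\Delta X .
\end{equation}
For small $\Delta_0$ we conclude that
\begin{equation}\label{eq:master}
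X\le C\sum_{n\in S}w_n\av{\xi_n(0)},
\end{equation}
with $C$ independent of $\delta$ and $\mathcal G$.

Suppose that with positive probability some nonzero solution in $\mathcal G^+(\ln\rho)$ has $\xi_n(0)=0$ for all $n\in S$. Any nonzero subspace of $\mathbb R^{2N}$ can be cut down to a line by setting some coordinates to zero. There are finitely many choices of coordinates of $\gamma(0)$, so one fixed choice works with positive probability. Include all these conditions in $\mathcal G$. Then $\Prob(\Omega)>0$, while Eq.~\eqref{eq:master} gives $X=0$. The solution thus vanishes on $S$ for $t\le0$, and by Eq.~\eqref{eq:duh} also on $B$. This is a contradiction. Hence the solutions in $\mathcal G^+(\ln\rho)$ are determined by the $M$ numbers $\xi_n(0)$, and $\lambda_{M+1}\le\ln\rho$.

For $\nu=\lambda_++\eta$, the last statement of Lemma~\ref{lem:one} gives Eq.~\eqref{eq:X} without the boundary term. The same argument shows that $\mathcal G^+(\nu)$ contains no nonzero solution. Hence $\lambda_1\le\lambda_++\eta$.

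For the lower bound, consider the solutions in $\mathcal G^-(\nu_*)$ that satisfy the $2N-M$ conditions
\[
\gamma_B(0)=0,\qquad \xi_n(-1)=0\quad(n\in S).
\]
If nonzero ones exist with positive probability, cut them down to a line as before. Define $Z$, $X_n$, and $H_n$ with $\nu=\nu_*$ and with sums over $t\ge0$. Lemma~\ref{lem:one} with $t_1=0$ and $t_2\to\infty$ gives $X_n\le CH_n$. Equation~\eqref{eq:duh} with $t_0=0$ gives Eq.~\eqref{eq:H} again. Thus $X=0$ and $\gamma(0)=0$, a contradiction. So at most $2N-M$ exponents are below $\nu_*$, that is, $\lambda_M\ge\lambda_--\eta$. This proves part (a).

\subsection{Structure of the localized vectors}

\emph{Proof of (b).} By part (a), $\mathcal E$ consists of the solutions in $\mathcal G^+(\ln\rho)$ and has dimension $M$. We have shown that the map $\gamma\mapsto\xi_S(0)$ is injective on it. The basis $\phi^m$ therefore exists and is unique.

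Let $\mathcal G$ be the part of $\mathcal G^+(\ln\rho)$ with $\xi_n(0)=0$ for $n\in S\setminus\{m\}$, and use Eq.~\eqref{eq:Z}. The solutions in $\mathcal G$ are almost surely the multiples of $\phi^m$. Since $\av{\xi_m(0)}\le1$, Eq.~\eqref{eq:master} gives $X\le C$. Equations~\eqref{eq:X} and~\eqref{eq:H} then give $\sum_{n\ne m}X_n\le C\Delta$. So the separated leaves at distance at least $r$ from $m$ contribute at most $C\Delta e^{-cr}$ to $\av{\phi^m_{\ge r}}$.

A node of $B$ at such a distance is reached from leaf $n$ only with delays $\tau\ge r-\dist(n,m)$. Also $k_{h(n)}^{-\theta/2}\le\Delta$. By Eqs.~\eqref{eq:duh} and~\eqref{eq:psi}, these nodes contribute at most
\[
C\Delta e^{-cr}\sum_nw_n\sum_{\tau\ge1}e^{c\tau}\rho_1^{\theta\tau}\av{\xi_n(-\tau)}\le C\Delta e^{-cr}X .
\]
Letting $\delta\to0$ gives Eq.~\eqref{eq:basis} by monotone convergence.

Let $\mat W$ be the Gram matrix of the restrictions $\phi^m_B$. The Gram matrix of the $\phi^m$ is at least $\mat I+\mat W$. The sum of $1-\ps$ over an orthonormal basis of $\mathcal E$ is thus at most
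\[
\tr[(\mat I+\mat W)^{-1}\mat W]\le\tr\mat W^{\theta/2}\le\sum_mW_{mm}^{\theta/2}=\sum_m\|\phi_B^m\|^\theta ,
\]
where the second inequality follows from concavity. By Eq.~\eqref{eq:basis} the expectation is at most $CM\Delta$.

\emph{Proof of (c).} We use the argument of Pliss~\cite{Pliss}. The function $F(t)=\ln\|\gamma(t)\|-t\ln\rho$ has the asymptotic slope $\lambda_i-\ln\rho>0$ at both ends of the time axis. Its running maximum grows only at record times, and by at most $\lambda_{\max}-\ln\rho$ at each of them. The record times thus have the stated lower density.

At a record time, $\|\gamma(t-\tau)\|\le\rho^{-\tau}\|\gamma(t)\|$ for all $\tau\ge0$. Each hub has at most a fraction $\Delta$ of separated neighbors. By the Cauchy--Schwarz inequality, the total forcing of $B$ by the leaves at one step has norm at most $C\Delta^{1/2}\|\gamma_S\|$. Only delays $\tau\ge r$ reach distance $r$ from $S$. The bound on $\mat G$ gives $q_r^{1/2}\le C\Delta^{1/2}\sum_{\tau\ge r}(\rho_1/\rho)^\tau$, as required.

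This argument does not use the noise. It applies to any CLV with $\lambda_i>\ln\rho$ on a deterministic trajectory with the pattern~\eqref{eq:pattern}.

\emph{Proof of (d).} Every $\gamma\in\mathcal E$ equals $\sum_m\xi_m(0)\phi^m$, with $|\xi_m(0)|\le\|\gamma_S\|$. Hence $(q_r/\ps)^{\theta/2}\le\sum_m\|\phi^m_{\ge r}\|^\theta$. Equation~\eqref{eq:basis} and Markov's inequality give Eq.~\eqref{eq:tail}.

Now let $M<i\le2N-M$. By part (a) and Eq.~\eqref{eq:pair}, $\ln(\beta/\rho)\le\lambda_i\le\ln\rho$. Let $\mathcal G$ consist of the sequences with $\|\gamma(t)\|\le e^{\lambda_it+o(|t|)}$ at both ends that obey the linear conditions selecting the $i$th CLV. Take $\varphi(t)=\nu_*t$ for $t\ge0$ and $\varphi(t)=(\ln\beta-\nu_*)t$ for $t\le0$. With sums over all times, put
\[
Z=\|\gamma(0)\|^\theta+\delta\sum_t\omega(t)\|\gamma(t)\|^\theta,\qquad
X_S=\sum_{n\in S}\sum_t\omega(t)\av{\gamma_n(t)},\qquad
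X_B=\sum_t\omega(t)\av{\gamma_B(t)} .
\]
All three are finite. Since $|\xi_h|\le k_h^{-1/2}\|\gamma_B\|$, Lemma~\ref{lem:one} on the whole axis gives $X_S\le CM\Delta X_B$. Apply Lemma~\ref{lem:bulk} from $t_0=0$ forward, and also backward, where time reversal replaces $\rho_1$ by $\rho_1/\beta$. In both directions the resulting geometric series have the ratio $(\rho_1e^{-\nu_*})^\theta<1$. Thus $X_B\le C(1+X_S)$.

If $M\Delta$ is below a small constant, it follows that $X_S\le CM\Delta$, and $\delta\to0$ gives $\E\,\ps^{\theta/2}\le CM\Delta$. Otherwise this bound is trivial. Markov's inequality gives Eq.~\eqref{eq:rest}, and Theorem~\ref{thm:main} is proved.

\section{\label{sec:nodes}Localization nodes of scale-free networks}

Consider the preferential attachment tree~\cite{BA} used in Ref.~\cite{KK}. It starts from one edge. When it has $t$ nodes, the next node joins node $j$ with probability $k_j/[2(t-1)]$.

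The largest degree is of order $N^{1/2}$~\cite{Mori}. For any set of $M\le N^{a/10}$ leaves whose hubs have degrees at least $N^{1/4}$, we have $M\Delta\le M^2N^{-a/4}\le N^{-a/20}$. For such sets part (d) gives $\ps\to1$ in probability as $N\to\infty$, simultaneously for all of the first $M$ CLVs.

In Ref.~\cite{KK} the number of separated nodes grows like $N$. Parts (a)--(c) cover this scaling too, however small $a$ is. The reason is that the degrees grow quickly along a path toward the old nodes.

\begin{theorem}\label{thm:tree}
For any $a,\Delta_0,\delta>0$ there is $c_1>0$ such that, for all large $N$, with probability at least $1-\delta$ the preferential attachment tree has a set of at least $c_1N$ leaves with $\Delta\le\Delta_0$.
\end{theorem}

\begin{proof}
Number the nodes by birth and root the tree at node 1. Let $N_v$ be the number of descendants of $v$, including $v$. For $0<z\le1$ put $Y_v(z)=\sum_jz^{\dist(v,j)}k_j$, the sum being over these descendants.

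In the step from $t$ to $t+1$ nodes, the increment of $Y=Y_v(z)$ lies in $[0,2]$ and has conditional mean $(1+z)Y/[2(t-1)]$. So the mean of $Y(Y+2)$ is multiplied by at most $1+(1+z)/(t-1)$. In the same step the mean of $1/k_v$ is multiplied by at most $1-1/[4(t-1)]$. Since $N_v\le Y_v(1)$, the final tree satisfies
\begin{equation}\label{eq:mom}
\E Y_v(z)^2\le C(N/v)^{1+z},\qquad \E N_v^2\le C(N/v)^2,\qquad \E k_v^{-1}\le C(v/N)^{1/4}.
\end{equation}

Fix $D$ by $D^a=2^9$. Let $v=v_0,v_1,\dots$ be the path from $v$ to the root. Denote by $\ell(v)$ the number of its nodes of degree at most $D$, and put $Q(v)=\sum_i2^{-i}N_{v_i}^{1/8}$. Exchanging the order of summation gives
\[
\sum_v\ell(v)=\sum_vN_v\mathbf 1_{k_v\le D},\qquad \sum_vQ(v)\le\sum_vN_v^{1/8}Y_v(1/2).
\]
By Eq.~\eqref{eq:mom} and the Cauchy--Schwarz inequality, both sums have means at most $C\sum_v(N/v)^{7/8}\le CN$.

At most $N_{v_i}\le[2^iQ(v)]^8$ nodes $j$ have $v_i$ as their last common ancestor with $v$. For each of them $\pi(v,j)\ge D^{i-\ell(v)}$. Therefore
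\[
R(v):=\sum_j\pi(v,j)^{-a}\le\sum_{i\ge0}2^{8i}Q(v)^8\,2^{-9[i-\ell(v)]}=2^{9\ell(v)+1}Q(v)^8 .
\]
By Markov's inequality, for each $c_0>0$ there is $R_0$ such that, with probability at least $1-\delta/2$, all but $c_0N/2$ nodes have $R(v)\le R_0$.

Choose $k_0$ with $k_0^{-a}\le\Delta_0/2$. Rudas, T\'oth, and Valk\'o~\cite{RTV}, Theorem~2(b), proved that the fraction of nodes whose descendants form a given finite rooted tree converges almost surely to a positive limit. Apply this to the star with $k_0$ leaves, in each of the two trees hanging from the initial edge. For some $c_0>0$, with probability tending to one, at least $c_0N$ nodes have degree at least $k_0$ and an adjacent leaf. So for large $N$, with probability at least $1-\delta$, at least $c_0N/2$ such nodes also have $R(v)\le R_0$.

Divide these nodes into $J=\lceil2R_0/\Delta_0\rceil$ classes so as to minimize the sum of $\pi^{-a}$ over pairs of distinct nodes in the same class. For each node, the sum over the other members of its class is at most $R_0/J\le\Delta_0/2$, since otherwise moving the node would lower the total. Take one leaf at each node of the largest class. This set has at least $c_0N/(2J)$ elements and $\Delta\le\Delta_0$.
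\end{proof}

\section{\label{sec:summ}Summary and conclusion}

For the noisy H\'enon network conditioned on its cluster pattern, we proved that screened chaotic leaves and unstable directions are in one-to-one correspondence. There are exactly $M$ positive exponents, a gap separates them from the others, and the unstable space has a basis of vectors that decay exponentially away from their leaves. The prediction needs only the degrees in the tree and the exponent of one driven map. It holds uniformly in the network size, and on scale-free trees $M$ can be proportional to $N$. When $M\Delta$ is small, each of the first $M$ CLVs stays on the separated leaves for most of the time, the remaining vectors of the upper half of the spectrum avoid them, and the excursions obey power law upper bounds.

The result does not cover everything seen in the simulations of Ref.~\cite{KK}. Our clusters stay near a periodic orbit, whereas there they also carry positive exponents. The hubs must be large, and we have not estimated $\Delta_0$, which depends on the noise. The inequality $\lambda_->\ln\rho$ is a hypothesis on a single map. We checked it in two simple cases, but not for a particular chaotic attractor under weak noise.

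Two problems remain open. One is the exact count without noise. The other concerns $M\sim N$. In that case we proved that the span of the leading CLVs is localized for most of the time, and that each CLV is localized for a size-independent fraction of the time. We have not proved that this fraction tends to one as $\Delta\to0$.

\begin{thebibliography}{99}
\bibitem{Kaneko} K. Kaneko, Physica D \textbf{23}, 436 (1986).
\bibitem{GiaPol} G. Giacomelli and A. Politi, Europhys. Lett. \textbf{15}, 387 (1991).
\bibitem{Gin} F. Ginelli, P. Poggi, A. Turchi, H. Chat\'e, R. Livi, and A. Politi, Phys. Rev. Lett. \textbf{99}, 130601 (2007).
\bibitem{WS} C. L. Wolfe and R. M. Samelson, Tellus A \textbf{59}, 355 (2007).
\bibitem{RajPaul} A. Raj and M. R. Paul, arXiv:2609.01424 (2026).
\bibitem{PikPol} A. Pikovsky and A. Politi, Nonlinearity \textbf{11}, 1049 (1998).
\bibitem{Szendro} I. G. Szendro, J. M. L\'opez, and M. A. Rodr\'iguez, Phys. Rev. E \textbf{78}, 036202 (2008).
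\bibitem{KK} P. V. Kuptsov and A. V. Kuptsova, Phys. Rev. E \textbf{90}, 032901 (2014); arXiv:1402.4971.
\bibitem{Pecora} L. M. Pecora, F. Sorrentino, A. M. Hagerstrom, T. E. Murphy, and R. Roy, Nat. Commun. \textbf{5}, 4079 (2014).
\bibitem{FLM} E. Fontich, R. de la Llave, and P. Mart\'in, J. Differential Equations \textbf{250}, 2838 and 2887 (2011).
\bibitem{PST} T. Pereira, S. van Strien, and M. Tanzi, J. Eur. Math. Soc. \textbf{22}, 2183 (2020).
\bibitem{LY} F. Ledrappier and L.-S. Young, Ergodic Theory Dynam. Systems \textbf{11}, 469 (1991).
\bibitem{FGQ} G. Froyland, C. Gonz\'alez-Tokman, and A. Quas, Comm. Pure Appl. Math. \textbf{68}, 2052 (2015); arXiv:1310.2398.
\bibitem{Takeuchi} K. A. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi, and A. Torcini, Phys. Rev. Lett. \textbf{107}, 124101 (2011).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
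\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. \textbf{224}, 219 (2001).
\bibitem{ELR} M. Engel, J. S. W. Lamb, and M. Rasmussen, Trans. Amer. Math. Soc. \textbf{372}, 6343 (2019); arXiv:1805.07177.
\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed. (de Gruyter, Berlin, 2011).
\bibitem{Dressler} U. Dressler, Phys. Rev. A \textbf{38}, 2103 (1988).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Pliss} V. A. Pliss, Differ. Uravn. \textbf{8}, 268 (1972).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{Mori} T. F. M\'ori, Combin. Probab. Comput. \textbf{14}, 339 (2005).
\bibitem{RTV} A. Rudas, B. T\'oth, and B. Valk\'o, Random Structures Algorithms \textbf{31}, 186 (2007); arXiv:math/0503728.
\end{thebibliography}

\end{document}
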